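\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Sharp Bounds for Finding Quasi-Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ tuples with $m$ coordinates, an $\eps$-separation key filter must accept every set of coordinates that tells all tuples apart, and reject every set that confuses more than an $\eps$ fraction of the pairs. Hildebrant, Le, Ta and Vu (2023) built such a filter from $O(m/\sqrt\eps)$ sampled tuples. For constant failure probability $\delta$, their lower bound was $\Omega(\sqrt{(\log m)/\eps})$, and they left the gap open. We close it and find the leading constant.
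\begin{itemize}
\item For every $n$, all $\eps\le1/25$ and all $\delta\le1/5$, the sample complexity is $\Theta(\min\{n,(m+\ln(1/\delta))/\sqrt\eps\})$.
\item As $m\to\infty$ and $\eps\to0$, with $n$ large, it is $(1+o(1))(m\ln2+\ln(1/\delta))/\sqrt\eps$.
\end{itemize}
The lower bounds hold for all algorithms, including those that choose tuples adaptively. The same constant governs the problem of finding an $\eps$-separation key no larger than the minimum key.

We also bound the size of arbitrary sketches. Under mild conditions on the parameters, a filter needs $\Omega(m^2/\sqrt\eps)$ bits, which is tight up to a factor $\log(1/\eps)$. Estimating the number of unseparated pairs within $1\pm\eps$, for sets of at most $k$ coordinates and a constant reporting threshold, takes $\Theta(mk\log(em/k)/\eps^2)$ bits.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A few attributes of a table often suffice to single out nearly all of its records. Motwani and Xu \cite{MX} studied such \emph{quasi-identifiers} because of their role in linking attacks and data cleaning, and showed how to find them from a sample. We determine how large the sample must be.

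The data set is $x_1,\dots,x_n\in U^m$, with $n,m\ge2$. A set $A\subseteq[m]$ \textbf{separates} two tuples if they disagree somewhere in $A$. Write $\Gamma_A$ for the number of pairs it leaves unseparated. Then $A$ is a \textbf{key} if $\Gamma_A=0$, and it is \textbf{bad} if $\Gamma_A>\eps\binom n2$. A set that is not bad is an \emph{$\eps$-separation key}.

\paragraph{$\eps$-separation key filter.}
A \emph{query} is a set of at most $k$ coordinates, where $1\le k\le m$. A filter accesses the data before it sees any query. With probability at least $1-\delta$, it must then accept all queries that are keys and reject all queries that are bad. The case $k=m$ is the problem posed by Hildebrant, Le, Ta and Vu \cite{HLTV}.

Let $r^\star$ be the least $r$ for which some randomized filter reads at most $r$ tuples. The filter may pick each tuple after seeing the earlier ones. Uniform sampling, with or without replacement, is a special case.

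For $k=m$ and $n\ge Km/\eps$, with $K$ a large constant, Theorem~1 of \cite{HLTV} says that $\Theta(m/\sqrt\eps)$ uniform samples are needed and enough when $\delta=e^{-m}$. For constant $\delta$ it gives the lower bound $\Omega(\sqrt{(\log m)/\eps})$. Both lower bounds are proved for the \emph{collision test}, which rejects $A$ when the sample contains an unseparated pair. We know of no later improvement.

\paragraph{Non-separation estimation.}
In the counting version, also from \cite{HLTV}, the answer to a query $A$ is either a number in $(1\pm\eps)\Gamma_A$ or the word ``small''. The latter is allowed only if $\Gamma_A<\alpha\binom n2$. Again all answers must be correct simultaneously. Theorem~2 of \cite{HLTV} gives $O(k\log m/(\alpha\eps^2))$ samples, and a lower bound of $\Omega(mk\log(1/\eps))$ bits for constant $\alpha$ and $m\ge k/\sqrt\eps$.

\paragraph{Main results and techniques.}
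Put
\[
N=\max_{i\le k}\binom mi,\qquad L=\ln\frac N\delta .
\]
In general $\ln N=\Theta(k\ln(em/k))$. For $k=m$ we have $\ln N=m\ln2-O(\ln m)$.

\begin{theorem}[Main result 1]\label{thm:one}
Let $0<\eps,\delta<1$. The $\eps$-separation key filter problem satisfies the following.
\begin{enumerate}
\item The collision test is a valid filter with $\min\{n,\lceil(L+\ln L+3)/\sqrt\eps\rceil+1\}$ uniform samples.
\item For every $\eta\in(0,1)$ there is $\eps_0>0$, depending only on $\eta$, such that if $\eps\le\eps_0$ and $n\ge1024L/(\eta^2\sqrt\eps)$, then
\[
r^\star\ge\frac1{\sqrt\eps}\left((1-\eta)L-\ln\frac4{1-\delta}\right).
\]
\item If $k=m$, $\eps\le1/25$ and $\delta\le1/5$, then for every $n$,
\[
r^\star=\Theta\left(\min\left\{n,\frac{m+\ln(1/\delta)}{\sqrt\eps}\right\}\right).
\]
\end{enumerate}
\end{theorem}

Part 3 answers the open question of \cite{HLTV}. Parts 1 and 2 give
\[
r^\star=(1+o(1))\frac{\ln N+\ln(1/\delta)}{\sqrt\eps}
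\]
whenever $m\to\infty$, $\eps\to0$ and $n\sqrt\eps/L\to\infty$, uniformly in $k$ and in $\delta\le1/2$.

For $k=m$ there is a sharp threshold. With $(\ln2+\eta)m/\sqrt\eps$ samples, the collision test fails with probability $e^{-\Omega(m)}$. With $(\ln2-\eta)m/\sqrt\eps$ reads, small $\eps$ and large $n$, every algorithm has an input on which it \emph{succeeds} with probability only $e^{-\Omega(m)}$. To see this, apply part 2 with $\eta/2$ and $1-\delta=e^{-\eta m/4}$.

The lower bound starts from a random data set in which each $k$-set has one class of about $\sqrt\eps n$ unseparated tuples. Conditioning the tuples to avoid the class of a hidden set $A$ turns $A$ into a key, while all sets far from $A$ stay bad. A correct filter must therefore locate $A$ approximately. Each read, however, raises the likelihood ratio in favor of $A$ by a factor of only about $1+\sqrt\eps$.

The argument also applies to the search problem of Motwani and Xu.

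\begin{proposition}\label{prop:min}
Consider the task of finding, in a data set of distinct tuples, an $\eps$-separation key no larger than the minimum key, with failure probability $\delta$. The number of reads it needs satisfies the bounds in parts 1 and 2 of Theorem~\ref{thm:one} with $k=m$.
\end{proposition}

Our second theorem concerns \emph{sketches}, that is, arbitrary bit strings computed from the whole data set and later used to answer queries.

\begin{theorem}[Main result 2]\label{thm:two}
Let $\delta=1/3$. Below, $c>0$ is a small constant and $K$ is a large one.
\begin{enumerate}
\item There is a filter sketch of $O(m\ln N\cdot\log(2/\eps)/\sqrt\eps)$ bits. If $k\ge3$, $m\ge K$, $N^{-c}\le\eps\le c$ and $n\ge K\ln N/\sqrt\eps$, then every filter sketch has $\Omega(m\ln N/\sqrt\eps)$ bits.
\item Non-separation estimation can be solved with $O(\ln N/(\sqrt\alpha\eps^2))$ samples and a sketch of $O(m\ln N\cdot\log(2/\alpha)/(\sqrt\alpha\eps^2))$ bits.

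Conversely, fix an integer $w\ge1$, on which all constants may depend. Suppose that $k\ge w+3$, $\eps\le c$, $m\ge K\eps^{-4/w}$, $N^{-c}\le\alpha\le1/16$ and $n\ge K\ln N/(\sqrt\alpha\eps^2)$. Then $\Omega(\ln N/(\sqrt\alpha\eps^2))$ reads and $\Omega(m\ln N/(\sqrt\alpha\eps^2))$ bits are necessary.
\end{enumerate}
Both lower bounds on bits also bound the number of single entries that an adaptive algorithm must inspect.
\end{theorem}

Some condition such as $\eps\ge N^{-c}$ is needed, because a filter can store all its answers in $(k+1)N$ bits. We do not remove the factors $\log(2/\eps)$ and $\log(2/\alpha)$ in the space bounds. Our lower bounds use a universe with $n+1$ values, and we make no claim for fixed alphabets.

\paragraph{Related work.}
Kivinen and Mannila \cite{KM} used samples of tuples to test approximate dependencies. Tran \cite{Tran} recently found rates for exactly recovering minimal sufficient attribute sets, up to constants that depend on $m$.

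Birthday bounds of the form $(1+x)e^{-x}$ are due to Wiener \cite{Wiener}. Lemma~\ref{lem:birthday} is a version of his bound, which we prove for completeness. Diluting a hard distribution with uninformative examples is a classical device in learning theory \cite{EHKV}. The main new ingredient here is the lower bound of Theorem~\ref{thm:one}.

Theorem~\ref{thm:two} adapts work on itemset sketches. Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU} showed that row sampling is space optimal for itemset frequencies, up to constant or iterated-logarithmic factors. Our address and selector coordinates follow their approach, and for constant $\alpha$ our estimation bound is essentially theirs, transferred to pairs. Queries whose count is either zero or large appear in Price \cite{Price} and in Chierichetti et al.\ \cite{CGKPTT}; the query in Section~\ref{sec:filterspace} follows the latter. The estimator in Section~\ref{sec:estupper} is the standard collision count (see, e.g., \cite{BC}).

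\paragraph{Preliminaries.}
We use the following standard facts.

\emph{Tail bounds.} If $Z$ is binomial with mean $\nu$, then $\Prb(Z\le(1-\lambda)\nu)\le e^{-\lambda^2\nu/2}$. If $\nu$ is an integer, then $\Prb(Z\le\nu)\ge1/2$ \cite{KB}. If $Z$ is hypergeometric with $h$ draws, then $\Prb(Z\le\E Z-\lambda h)\le e^{-2\lambda^2h}$ \cite{Hoeffding}.

\emph{Counting.} An antichain of queries has at most $N$ members, by the LYM inequality \cite{Lubell}. For real $0<t\le a$, we have $\sum_{i\le t}\binom ai\le(ea/t)^t$. A Hamming ball of radius $M/4$ in $\{0,1\}^M$ has at most $2^{0.82M}$ points.

\emph{Types.} All our hard inputs have the following form. Tuple $i$ has a \emph{type} $T_i\subseteq[m]$. It takes the value $i$ on $T_i$ and the value $0$ elsewhere. If $Z_A$ counts the tuples whose type is disjoint from $A$, then
\begin{equation}\label{eq:types}
\Gamma_A=\binom{Z_A}2 .
\end{equation}
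So $A$ is a key if $Z_A=0$, and it is bad if $Z_A\ge\sqrt\eps n+1$.

\paragraph{Organization.}
Section~\ref{sec:filter} proves Theorem~\ref{thm:one}, and Section~\ref{sec:space} proves Theorem~\ref{thm:two}. Proposition~\ref{prop:min} is proved in Appendix~\ref{app:min}, and Appendix~\ref{app:small} handles small $n$.

\section{Sharp Upper and Lower Bounds for $\eps$-Separation Key Filter}\label{sec:filter}

\subsection{An upper bound with leading constant one}

\paragraph{Algorithm.}
We run the collision test of \cite{HLTV} on $r$ tuples drawn without replacement. It never rejects a key, and it is exact when $r=n$.

\paragraph{Analysis.}
We first treat one bad set.

\begin{lemma}\label{lem:birthday}
Let $1\le r<n$ and $x=(r-1)\sqrt\eps$. A bad set $A$ separates all pairs of the sample with probability at most $2(1+x)e^{-x}$.
\end{lemma}

\begin{proof}
Agreement on $A$ partitions the tuples into classes of sizes $s_1,s_2,\dots$. Put $\sigma^2=\sum_js_j(s_j-1)=2\Gamma_A$. Since $A$ is bad, $\sigma>\sqrt\eps(n-1)$.

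Keep each tuple independently with probability $p<1$. The probability that no class keeps two tuples is
\[
F(p)=\prod_j(1-p)^{s_j-1}\bigl(1+(s_j-1)p\bigr).
\]
As $s_j-1\le\sigma$,
\[
(\ln F)'(p)=-\sum_j\frac{s_j(s_j-1)p}{(1-p)(1+(s_j-1)p)}\le-\frac{\sigma^2p}{1+\sigma p}.
\]
Integrating from $0$ gives $F(p)\le(1+\sigma p)e^{-\sigma p}$.

Let $f_i$ be the probability that $A$ separates all pairs in a uniform set of $i$ tuples. It is nonincreasing in $i$. For $p=r/n$, at most $r$ tuples are kept with probability at least $1/2$, so $F(r/n)\ge f_r/2$. Finally, $\sigma r/n\ge x$, and $(1+x)e^{-x}$ decreases on $[0,\infty)$.
\end{proof}

\paragraph{Completing the proof of part 1.}
If the test accepts a bad query, it also accepts an inclusion-maximal bad query. These form an antichain, so there are at most $N$ of them. Our sample size gives $x\ge L+\ln L+3$. Using $\ln L\le L-1$ and $L\ge\ln2$, the failure probability is at most
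\[
2N(1+x)e^{-x}\le\delta\,\frac{2(2L+3)}{e^3L}\le\delta .
\]

\subsection{A change-of-measure lemma}

We prove the lower bounds for an easier task, \emph{$k$-key search}. Its input consists of distinct tuples. The algorithm must output either a $k$-set that is not bad or the word ``none''. It may output ``none'' only if there is no key of size $k$. A filter solves this task by returning any $k$-set it accepts, or ``none'' if there is no such set.

For a $k$-set $A$, let $\cM_A$ be the family of types disjoint from $A$. For a distribution $\mu$ on types, let $\mu_A$ be $\mu$ conditioned on the complement of $\cM_A$. For an integer $d\geq 1$, put
\[
V=\sum_{i<d}\binom ki\binom{m-k}i .
\]
Given a $k$-set $I$, exactly $V$ of the $k$-sets $A$ satisfy $|A\setminus I|<d$.

\begin{lemma}\label{lem:main}
Let $0<\theta\le1$ and $(1+\theta)\sqrt\eps\le q<1$. Suppose that $\mu$ is a distribution on nonempty types such that, for all $k$-sets $A$ and $I$,
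\begin{enumerate}
\item[(a)] $\mu(\cM_A)=q$;
\item[(b)] $\mu_A(\cM_I)\ge(1+\theta)\sqrt\eps$ whenever $|A\setminus I|\ge d$.
\end{enumerate}
Assume $n\ge32\ln\bigl(2\binom mk/\delta\bigr)/(\theta^2\sqrt\eps)$. If an algorithm solves $k$-key search with $r$ reads and failure probability at most $\delta$, then
\[
r\ln\frac1{1-q}\ \ge\ \ln\frac{\binom mk}V+\ln\frac{1-\delta}{4\delta}.
\]
\end{lemma}

\begin{proof}
Draw the $n$ types independently. Let $\Prb_0$ denote probability over the data and the algorithm's coins when the types have law $\mu$. Define $\Prb_A$ in the same way from $\mu_A$. Types are nonempty, so the tuples are always distinct.

\emph{Step 1: the intended sets are bad.} Suppose each type is disjoint from $I$ with probability $p\ge(1+\theta)\sqrt\eps$. The assumption on $n$ gives $\sqrt\eps n\ge2/\theta$. Hence
\[
(1-\theta/4)pn\ge(1+\theta/2)\sqrt\eps n\ge\sqrt\eps n+1 .
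\]
By \eqref{eq:types} and the Chernoff bound, $I$ fails to be bad with probability at most
\[
e^{-\theta^2\sqrt\eps n/32}\le\frac{\delta}{2\binom mk}.
\]
A union bound now gives two statements, each holding with probability at least $1-\delta/2$. Under $\Prb_0$, all $k$-sets are bad. Under $\Prb_A$, all $k$-sets $I$ with $|A\setminus I|\ge d$ are bad.

\emph{Step 2: the output is close to the hidden set.} Let $E_A$ be the event that the output is a $k$-set $I$ with $|A\setminus I|<d$. Under $\Prb_A$, the set $A$ is always a key, so ``none'' is wrong. By Step 1,
\begin{equation}\label{eq:planted}
\Prb_A(E_A)\ge(1-\delta/2)(1-\delta)\ge(1-\delta)/2 .
\end{equation}
Under $\Prb_0$, the algorithm outputs a $k$-set with probability at most $\delta+\delta/2$. Each such output belongs to exactly $V$ of the events $E_A$. Therefore
\begin{equation}\label{eq:null}
\sum_A\Prb_0(E_A)\le2\delta V .
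\end{equation}

\emph{Step 3: comparing the measures.} We may assume that $r\le n$ and that the algorithm reads exactly $r$ different tuples. Fix its coins. The next index it reads, and its final output, are then functions of the sequence of types seen so far. The types are independent, so this sequence has law $\mu^{\otimes r}$ under $\Prb_0$ and law $\mu_A^{\otimes r}$ under $\Prb_A$, however the indices are chosen.

Every type $T$ satisfies $\mu(T)\ge(1-q)\mu_A(T)$. Averaging over the coins gives
\[
\Prb_0(E_A)\ge(1-q)^r\,\Prb_A(E_A).
\]
With \eqref{eq:planted} and \eqref{eq:null}, this yields $\binom mk(1-q)^r(1-\delta)\le4\delta V$. Take logarithms.
\end{proof}

\subsection{A lower bound $\Omega(m/\sqrt\eps)$ for constant failure probability}\label{sec:const}

The simplest choice of $\mu$ already settles the open question.

\begin{lemma}\label{lem:const}
Let $k=m$, $\eps\le1/25$ and $n\ge512(m+\ln(1/\delta))/\sqrt\eps$. Then
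\[
r^\star\ge\frac1{5\sqrt\eps}\left(\frac{\lfloor m/2\rfloor}8+\ln\frac{1-\delta}{4\delta}\right).
\]
\end{lemma}

\begin{proof}
By making one coordinate constant if necessary, assume $m=2h$. We apply Lemma~\ref{lem:main} to $h$-key search with
\[
d=\lceil h/4\rceil,\qquad\theta=\frac14,\qquad q=\frac{5\sqrt\eps}{1+5\sqrt\eps}\in\left[\frac52\sqrt\eps,\frac12\right].
\]
Let a type be a uniformly random singleton with probability $2q$, and $[m]$ otherwise. Condition (a) holds because an $h$-set omits half of the coordinates. If $|A\setminus I|\ge h/4$, then
\[
\mu_A(\cM_I)=\frac{2q|A\setminus I|}{m(1-q)}\ge\frac q{4(1-q)}=\frac54\sqrt\eps,
\]
which is (b). The condition on $n$ holds since $2\binom mh\le2^m$.

For a uniform $h$-set $A$, the size of $A\setminus I$ is hypergeometric with mean $h/2$. Thus $V/\binom mh\le e^{-h/8}$. It remains to note that $\ln\frac1{1-q}=\ln(1+5\sqrt\eps)\le5\sqrt\eps$.
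\end{proof}

Together with part 1, this gives part 3 of Theorem~\ref{thm:one} when $n$ is as large as in the lemma. Appendix~\ref{app:small} covers the remaining $n$.

\subsection{A lower bound with leading constant one}\label{sec:sharp}

Singleton types lose a constant factor, because the families $\cM_A$ and $\cM_I$ overlap substantially. Larger types make them almost disjoint as soon as $A$ and $I$ differ in a small fraction of their elements.

\begin{proof}[Proof of Theorem~\ref{thm:one}, part 2]
Replace $k$ by $\min\{k,\lfloor m/2\rfloor\}$. This leaves $N$ unchanged, and now $N=\binom mk$. Let $\theta=\eta/4$, and choose $\beta\in(0,1/2]$ with $\beta(1+3\ln(e/\beta))\le\theta$. Set
\[
d=\lceil\beta k\rceil,\qquad t=\left\lceil\frac md\ln\frac1\theta\right\rceil,\qquad q=\frac{1+\theta}{1-\theta}\sqrt\eps,\qquad\pi=\left(1-\frac km\right)^t .
\]

\emph{The distribution.} We have $1-u\ge4^{-u}$ on $[0,1/2]$, and $kt/m\le1+\beta^{-1}\ln(1/\theta)$. Hence
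\[
\pi\ge\pi_0:=4^{-1-\beta^{-1}\ln(1/\theta)},
\]
and $\pi_0$ depends only on $\eta$. Choose $\eps_0$ so that $\eps\le\eps_0$ implies $q\le\min\{\pi_0,\theta\}$.

With probability $q/\pi$, let the type be the set of values taken by $t$ independent uniform draws from $[m]$. Otherwise let it be $[m]$. Condition (a) of Lemma~\ref{lem:main} holds by the definition of $\pi$. If $|A\setminus I|\ge d$, then $|A\cup I|\ge k+d$, so
\[
\mu(\cM_A\cap\cM_I)\le\frac q\pi\left(1-\frac{k+d}m\right)^t\le q\left(1-\frac dm\right)^t\le\theta q .
\]
Thus $\mu_A(\cM_I)\ge(1-\theta)q=(1+\theta)\sqrt\eps$, which is (b). The condition on $n$ holds because $\ln(2N/\delta)\le2L$ and $64/\theta^2=1024/\eta^2$.

\emph{The size of $V$.} An integer less than $d$ is less than $\beta k$, so
\[
V\le\sum_{i\le\beta k}\binom ki\cdot\sum_{i\le\beta k}\binom mi\le\left(\frac e\beta\right)^{\beta k}\left(\frac{em}{\beta k}\right)^{\beta k}.
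\]
Since $\ln(m/k)\ge\ln2>2/3$ and $N\ge(m/k)^k$,
\[
\ln V\le\beta\bigl(1+3\ln(e/\beta)\bigr)\,k\ln(m/k)\le\theta\ln N .
\]

\emph{Conclusion.} Put $\kappa=(1+\theta)/(1-\theta)^2\ge1$. As $q\le\theta$, we have $\ln\frac1{1-q}\le\frac q{1-q}\le\kappa\sqrt\eps$. Lemma~\ref{lem:main} gives
\[
\kappa\sqrt\eps\,r\ge(1-\theta)L-\ln\frac4{1-\delta}.
\]
Divide by $\kappa$, and use $(1-\theta)/\kappa\ge(1-\theta)^4\ge1-\eta$.
\end{proof}

\section{Sketches for Filtering and Estimating Non-Separation}\label{sec:space}

\subsection{Upper bound}\label{sec:estupper}

A \emph{group} consists of $g=\lceil2/\sqrt\alpha\rceil$ independent uniform indices from $[n]$. For a query $A$, let $\hat p$ be the fraction of pairs in the group that have different indices and are not separated by $A$. Its mean is $p=2\Gamma_A/n^2$.

Let $s_j$ be the class sizes of $A$. Two pairs that share one member are both counted with probability
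\[
\frac1{n^3}\sum_js_j(s_j-1)^2\le\frac1{n^3}\sum_j\bigl(s_j(s_j-1)\bigr)^{3/2}\le p^{3/2},
\]
and disjoint pairs are independent. Put $p_0=\alpha(n-1)/n\ge\alpha/2$ and $P=\max\{p,p_0\}$. Since $g\sqrt P\ge\sqrt2$,
\[
\operatorname{Var}\hat p\le\frac{4p^{3/2}}g+\frac{4p}{g^2}\le5P^2 .
\]
By Chebyshev's inequality, the average over $\lceil320/\eps^2\rceil$ groups is within $\eps P/4$ of $p$ with probability at least $3/4$. There are at most $(k+1)N\le2N^2$ queries. So with probability at least $1-\delta$, the median $\tilde p$ of $O(L)$ independent averages has this accuracy for all of them.

Answer ``small'' if $\tilde p<p_0/2$, and answer $\tilde pn^2/2$ otherwise. If $p\ge p_0$, then $\tilde p\ge3p/4$, and we return an accurate number. If $p<p_0$ and we return a number, then $p\ge p_0/4$, so the error in $\tilde p$ is at most $\eps p_0/4\le\eps p$.

Only equalities within a group matter. We can therefore relabel the indices, and the values in each coordinate, by elements of $[g]$. A group then takes $O(mg\log g)$ bits, which gives the upper bounds in part 2 of Theorem~\ref{thm:two}.

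For part 1, run this sketch with threshold $\alpha=\eps$ and accuracy $1/2$. Accept exactly when it answers ``small''. Keys have $\tilde p=0$ and are accepted, while bad queries are rejected.

\subsection{The hard inputs}

Both lower bounds use one construction, with $w=0$ for the filter and $w\ge1$ for estimation. Set
\[
m'=\lfloor m/4\rfloor,\quad k'=\min\left\{\left\lfloor\frac{k-w-1}2\right\rfloor,\left\lfloor\frac{m'}2\right\rfloor\right\},\quad t=\left\lfloor\log_2\frac{m'}{k'}\right\rfloor,\quad\ell=k't .
\]
Under the hypotheses of Theorem~\ref{thm:two}, $k'=\Theta(k)$ and $t=\Theta(\ln(em/k))$. Hence $\ell=\Theta(\ln N)$.

The integers $B$, $d$ and $n_0\le n/2$ will be chosen below. Let $H=[d]^w$ and $D=|H|$; for $w=0$, the set $H$ is a single point. A \emph{cell} is a triple $(b,h,a)\in[B]\times H\times[\ell]$. Assign $u=\lfloor n/(2BD\ell)\rfloor$ tuples to each cell. Among the other tuples, $n_0$ have empty type and the rest have type $[m]$.

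A coordinate \emph{spares} a cell if the cell's tuples are $0$ there. Otherwise the coordinate belongs to their types. We use four kinds of coordinates, at most $m'$ of each kind. Unused coordinates spare every cell.

\begin{itemize}
\item \emph{Address coordinates.} Take $m'$ coordinates and distinct $k'$-subsets $W_1,\dots,W_B$ of them. A coordinate spares the cells with first entry $b$ exactly when it lies in $W_b$. Thus the cells spared by all of $W_b$ are those with first entry $b$. This is possible if $B\le2^\ell$, since $2^\ell\le\binom{m'}{k'}$.

\item \emph{Selector coordinates.} Split $[\ell]$ into $k'$ intervals of length $t$. For each interval $J$ and each $J'\subseteq J$, one coordinate spares the cells with $a\in J'$ or $a\notin J$. This uses $k'2^t\le m'$ coordinates. For any $S\subseteq[\ell]$, some $k'$ of them jointly spare exactly the cells with $a\in S$.

\item \emph{Sign coordinates} (only for $w\ge1$). Let $\Xi\subseteq\{\pm1\}^d$ be a multiset of size $O(d^2)$ whose uniform element has $4$-wise independent uniform entries \cite{ABI}. For $i\in[w]$, $\xi\in\Xi$ and $\tau\in\{\pm1\}$, one coordinate spares the cells with $\xi(h_i)=\tau$. This requires $2w|\Xi|\le m'$.

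\item \emph{Data coordinates.} For $j\in[m']$, the $j$th one spares $(b,h,a)$ exactly when $y_{j,b}(h,a)=1$. Here $y$ is an arbitrary string of $M=m'BD\ell$ bits.
\end{itemize}

Given $j$, $b$, $S$, vectors $\xi_1,\dots,\xi_w\in\Xi$ and signs $\tau_1,\dots,\tau_w$, combine the corresponding coordinates into a query $A$. It has size $2k'+w+1\le k$, and
\begin{equation}\label{eq:count}
Z_A=n_0+uY,\qquad Y=\sum_{a\in S}\ \sum_{h:\ \xi_i(h_i)=\tau_i\ \forall i}y_{j,b}(h,a).
\end{equation}

Call $y$ and $y'$ \emph{compatible} if some list of answers to all queries is correct for both data sets.

\begin{lemma}\label{lem:encode}
Suppose compatible strings always differ in at most $M/4$ positions. Then a sketch needs $0.18M-1$ bits. An adaptive algorithm must inspect at least $0.18M-1$ entries, and hence read at least $(0.18M-1)/m$ tuples.
\end{lemma}

\begin{proof}
Fix all coins so that the answers are correct for at least half of the strings $y$. One list of answers is correct for at most $2^{0.82M}$ strings, so at least $2^{0.18M-1}$ lists occur. A sketch of $s$ bits produces at most $2^s$ lists. So does an algorithm that inspects $s$ entries, because each entry takes at most two values as $y$ varies.
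\end{proof}

\subsection{Lower bound for the filter}\label{sec:filterspace}

Take $w=0$, $n_0=0$ and $B=\lfloor1/(64\sqrt\eps)\rfloor$. The hypotheses give $1\le B\le2^\ell$, $u\ge1$ and $\sqrt\eps n\ge1$. In particular, $u\ge n/(4B\ell)$. A query with $Y\ge\ell/8$ is therefore bad, since
\[
Z_A\ge\frac n{32B}\ge2\sqrt\eps n\ge\sqrt\eps n+1 .
\]

Let $y$ and $y'$ be compatible, and fix $j$ and $b$. Choose $S=\{a:y_{j,b}(a)=0\}$. By \eqref{eq:count}, the resulting query is a key for $y$, so it cannot be bad for $y'$. Hence fewer than $\ell/8$ positions have $y_{j,b}(a)=0$ and $y'_{j,b}(a)=1$.

Exchanging $y$ and $y'$, and summing over $j$ and $b$, shows that the strings differ in fewer than $M/4$ positions. Lemma~\ref{lem:encode} applies with $M=\Theta(m\ln N/\sqrt\eps)$. This proves part 1 of Theorem~\ref{thm:two}.

\subsection{Lower bound for estimation}

Take
\[
n_0=\lceil\sqrt\alpha n\rceil+1,\qquad B=\lfloor1/\sqrt\alpha\rfloor,\qquad d=\left\lfloor(192\cdot6^w\eps)^{-2/w}\right\rfloor .
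\]
The hypotheses give $d\ge1$, $D=\Theta(\eps^{-2})$, $B\le2^\ell$ and $2w|\Xi|\le m'$. They also give $u\ge1$, $\sqrt\alpha n\ge2$ and $n_0\le n/2$. The $n_0$ zero tuples ensure that $\Gamma_A\ge\alpha\binom n2$ for every $A$, so every answer must be a number.

Let $y$ and $y'$ be compatible. For a query as in \eqref{eq:count}, write $Z,Y$ and $Z',Y'$ for the respective counts, with $Z\ge Z'$ say. One number approximates both $\binom Z2$ and $\binom{Z'}2$, so
\[
\frac{Z'}Z\ge\frac{\binom{Z'}2}{\binom Z2}\ge\frac{1-\eps}{1+\eps}\ge1-2\eps .
\]
Also $Z\le n_0+n/(2B)\le3\sqrt\alpha n$ and $u\ge\sqrt\alpha n/(4D\ell)$. It follows that
\begin{equation}\label{eq:close}
|Y-Y'|\le24\eps D\ell .
\end{equation}

Fix $j$ and $b$. For $a\in[\ell]$, define $z_a\in\{-1,0,1\}^H$ and $f_a$ by
\[
z_a(h)=y_{j,b}(h,a)-y'_{j,b}(h,a),\qquad f_a(\xi_1,\dots,\xi_w)=\sum_{h\in H}z_a(h)\prod_{i=1}^w\xi_i(h_i).
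\]
For fixed $\xi_1,\dots,\xi_w$ and any $S$, the sum $\sum_{a\in S}f_a$ is a signed sum of $2^w$ differences $Y-Y'$, one for each sign pattern $\tau$. Apply \eqref{eq:close} with $S=\{a:f_a>0\}$ and with its complement. This gives
\begin{equation}\label{eq:l1}
\sum_a|f_a|\le48\cdot2^w\eps D\ell .
\end{equation}

Now draw $\xi_1,\dots,\xi_w$ independently from $\Xi$. The second and fourth moments of $f_a$ are the same as for fully independent signs. Thus $\E f_a^2=\|z_a\|_2^2$. Bonami's lemma \cite[Chapter 9]{OD} states that $\E f^4\le9^w(\E f^2)^2$ for every multilinear polynomial $f$ of degree at most $w$ in independent uniform signs. By H\"older's inequality,
\[
\E|f_a|\ge\frac{(\E f_a^2)^{3/2}}{(\E f_a^4)^{1/2}}\ge3^{-w}\|z_a\|_2\ge\frac{\|z_a\|_0}{3^w\sqrt D},
\]
where $\|z_a\|_0\le D$ is the number of nonzero entries. (If $z_a=0$, the final bound is trivial.) Taking expectations in \eqref{eq:l1},
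\[
\sum_a\|z_a\|_0\le48\cdot6^w\eps\sqrt D\cdot D\ell\le D\ell/4 .
\]
Summing over $j$ and $b$, the strings differ in at most $M/4$ positions. Lemma~\ref{lem:encode} applies with $M=\Theta(m\ln N/(\sqrt\alpha\eps^2))$, which completes the proof of Theorem~\ref{thm:two}.

\appendix

\section{Sharp Bounds for Minimum $\eps$-Separation Key}\label{app:min}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
For the upper bound, output a smallest set accepted by the collision test. The minimum key is accepted, so the output is no larger than it. By part 1 of Theorem~\ref{thm:one}, the output is bad with probability at most $\delta$.

For the lower bound, we solve $\lfloor m/2\rfloor$-key search with the same reads. Let $I$ be the set returned by the given algorithm. If $|I|\le\lfloor m/2\rfloor$, pad it to that size and output it; a superset of a set that is not bad is not bad. Otherwise output ``none''. This is valid when the algorithm succeeds, because the minimum key then has size at least $|I|$. Section~\ref{sec:sharp} proves the required bound for this search task.
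\end{proof}

\section{Omitted Proof: Small Data Sets}\label{app:small}

\begin{proof}[Proof of Theorem~\ref{thm:one}, part 3]
Let $\Phi=(m+\ln(1/\delta))/\sqrt\eps$. Part 1 gives $r^\star=O(\min\{n,\Phi\})$.

Suppose first that $n\ge512\Phi$. We have $\lfloor m/2\rfloor\ge m/3$ and $\ln\frac{1-\delta}{4\delta}\ge\ln\frac1{5\delta}\ge0$. Also $m+\ln(1/\delta)\le2m+\ln\frac1{5\delta}$. Lemma~\ref{lem:const} therefore gives $r^\star\ge\Phi/240$.

Now suppose that $n<512\Phi$. Decreasing $m$, or increasing $\eps$ or $\delta$, cannot increase $r^\star$. Decrease $m$ to $2$ in unit steps, then raise $\delta$ to $1/5$ and $\eps$ to $1/25$ continuously. Stop as soon as $512\Phi\le n$. A unit step divides $\Phi$ by at most $3/2$, so at the stopping point $\Phi\ge n/768$. The first case then gives $r^\star=\Omega(n)$.

If the process never stops, $n$ is bounded by an absolute constant. In that case it suffices that $r^\star\ge1$. This holds because, on the query $[m]$, a filter must distinguish $n$ equal tuples from $n$ distinct ones.
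\end{proof}

\end{document}
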